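\documentclass[12pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, tikz-cd, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KHausR}{\mathsf{KHaus^R}}
\newcommand{\KRFrm}{\mathsf{KRFrm}}
\newcommand{\KRFrmP}{\mathsf{KRFrm^P}}
\newcommand{\KRFrmC}{\mathsf{KRFrm^C}}
\newcommand{\Sub}{\mathsf{SubS5^S}}
\newcommand{\SubCS}{\mathsf{SubS5^{CS}}}
\newcommand{\SubF}{\mathsf{SubS5^F}}
\newcommand{\devS}{\mathsf{DeV^S}}
\newcommand{\devCS}{\mathsf{DeV^{CS}}}
\newcommand{\devF}{\mathsf{DeV^F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RI}{\mathcal{RI}}
\newcommand{\NI}{\mathcal{NI}}
\newcommand{\bool}{\mathfrak{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\rS}{\mathrel{S}}
\newcommand{\rT}{\mathrel{T}}
\newcommand{\dn}{{\downarrow}}
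\newcommand{\Dn}{{\Downarrow}}
\newcommand{\id}{\mathrm{id}}

\title[Completions of subordination algebras via retracts]
{Completions of subordination algebras\\ via retracts of ideal frames}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Abbadini, Bezhanishvili, and Carai proved, without the axiom of choice, that
$\mathsf{S5}$-subordination algebras are dually equivalent to compact regular
frames with preframe homomorphisms by way of round ideals, and equivalent to
de Vries algebras by way of MacNeille completions. We give a short,
self-contained, choice-free proof that produces the same functors and the same
natural isomorphisms. It rests on two applications of one elementary fact:
subordinations between boolean algebras correspond to preframe homomorphisms
between their frames of ideals. We also recover the restrictions of these
equivalences to continuous and to functional subordinations.
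\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A compact Hausdorff space can be recovered from its frame of open sets. It can
also be recovered from its boolean algebra of regular open sets, once we record
when the closure of one such set lies inside another. The first observation
leads to Isbell duality \cite{Isb72} and the second to de Vries duality
\cite{deV62}. Both extend to the category $\KHausR$ of compact Hausdorff spaces
and closed relations. By \cite{Tow96,JKM01}, $\KHausR$ is dual to the category
$\KRFrmP$ of compact regular frames and preframe homomorphisms. By
\cite{ABC23}, it is equivalent to the category $\Sub$ of
$\mathsf{S5}$-subordination algebras and compatible subordinations, and to the
full subcategory $\devS$ of de Vries algebras.

Comparing the three algebraic categories through $\KHausR$ requires a choice
principle. The main theorem of Abbadini, Bezhanishvili, and Carai
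\cite[Thms.~4.13, 4.18]{ABC24} removes this requirement. It states that in the
diagram below the round ideal functor $\RI$ and the booleanization functor
$\bool$ are dual equivalences, and that the MacNeille completion functor
$\NI=\bool\circ\RI$ is a quasi-inverse of the inclusion $\Delta$.
\[
\begin{tikzcd}[column sep=6ex, row sep=6ex]
& \Sub \arrow[dl, "\RI"'] \arrow[dr, shift left=1ex, "\NI"] & \\
\KRFrmP \arrow[rr, "\bool"'] & &
\devS \arrow[ul, hookrightarrow, shift left=0.5ex, "\Delta"]
\end{tikzcd}
\]

The proof in \cite{ABC24} takes from Ward \cite{War74} the structure of the
frame of round ideals, including a formula for pseudocomplements. It takes from
Bezhanishvili \cite{Bez12} that $\bool L$ is a de Vries algebra whose round
ideals form a frame isomorphic to $L$. Six further facts are then checked by
computing with relations: $\bool$ is well defined on morphisms, it is
functorial, the isomorphism $L\cong\RI(\bool L)$ is natural, and the membership
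relation $\bB\to\NI(\bB)$ is a morphism, is invertible, and is natural.

The purpose of this note is to prove the theorem without these imported results
and without these computations. We regard a subordination as a preframe
homomorphism between frames of ideals, and we use this point of view twice.
\begin{enumerate}
\item An $\mathsf{S5}$-subordination on $B$ is a retraction of the frame
$\I(B)$ of ideals onto the round ideals. Compatible subordinations are the maps
between such retracts, so $\RI$ is full and faithful.
\item A compact regular frame $L$ is a retract of $\I(\bool L)$. The associated
idempotent is the well-inside relation on $\bool L$. This shows in one step that
this relation is a subordination, that it interpolates, and that
$L\cong\RI(\bool L)$.
\end{enumerate}
Apart from a three-line check that round ideals form a regular frame, the rest
is essentially formal.

The tools are not new. Presenting stably compact frames by idempotent relations
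on lattices is a theme of Jung and S\"underhauf \cite{JS96} and Vickers
\cite{Vic04}. The account closest to ours is that of Kawai
\cite[Sec.~3]{Kaw20}: our Lemma~\ref{lem:key} is the boolean case of
\cite[Prop.~3.3]{Kaw20}, and step (1) is the splitting of idempotents carried
out there. Splitting idempotents also underlies \cite{ABC23}, the recent work of
Kurz, Moshier, and Jung \cite{KMJ26}, which starts from Priestley duality, and
that of Marqu\`es \cite{Mar26} on continuous posets. The general duality for
stably compact frames does not by itself say that $\mathsf{S5}$-subordination
algebras and de Vries algebras both present exactly the compact regular frames.
Our observation is that the same elementary lemma also supplies the de Vries
presentation, so that neither the general duality nor the results of
\cite{Bez12} need be assumed. The map used in step (2) is the one from
\cite{Bez12}, and the retraction is modeled on the classical representation of
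a continuous lattice as a retract of its lattice of ideals (see
\cite[Ch.~VII]{Joh82}).

Section~\ref{sec:prelims} fixes the definitions and lists the textbook facts on
which we rely. Step (1) is carried out in Section~\ref{sec:round} and step (2)
in Section~\ref{sec:macneille}, where the main theorem appears as
Theorem~\ref{thm:main}. Section~\ref{sec:restrictions}, which is not needed for
that theorem, gives short proofs of its restrictions to continuous and to
functional subordinations \cite[Thms.~5.11, 6.6]{ABC24}. No choice principle is
used anywhere.

\section{Preliminaries}\label{sec:prelims}

Throughout, directed sets are nonempty and finite meets include the empty meet.
A \emph{frame} is a complete lattice in which binary meets distribute over all
joins. We write $x^*$ for the \emph{pseudocomplement} of $x$, the largest
element whose meet with $x$ is $0$, and freely use the rules
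\[
x\le x^{**},\qquad x^{***}=x^*,\qquad (x\vee y)^*=x^*\wedge y^*,\qquad
x\vee y=1\ \Rightarrow\ x^*\le y.
\]
The \emph{well-inside} relation is given by $x\prec y$ iff $x^*\vee y=1$; it is
contained in $\le$. A frame is \emph{regular} if $y=\bigvee\{x\mid x\prec y\}$
for all $y$, and \emph{compact} if every directed set with join $1$
contains~$1$.

\begin{definition}
The objects of $\KRFrmP$ are the compact regular frames. Its morphisms are the
\emph{preframe homomorphisms}, that is, the maps preserving finite meets and
directed joins.
\end{definition}

We assume only the following two standard facts (see, e.g., \cite{Joh82,PP12}),
both of which are choice-free.
\begin{enumerate}[label=(F\arabic*), ref=F\arabic*]
\item\label{F1} The ideals of a boolean algebra $B$ form a compact frame
$\I(B)$. Finite meets are intersections, directed joins are unions, and
$I\vee J=\{a\vee b\mid a\in I,\ b\in J\}$. We write $\dn b$ for the principal
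ideal of $b$.
\item\label{F2} (Glivenko) For a frame $L$, the \emph{booleanization}
$\bool L=\{a\in L\mid a=a^{**}\}$ is a complete boolean algebra. Its bounds and
finite meets are those of $L$, the complement of $a$ is $a^*$, and the binary
join is $a\sqcup b=(a\vee b)^{**}$.
\end{enumerate}

For a relation $T\subseteq A\times B$ we write $T\colon A\to B$, and denote
images and preimages by $T[-]$ and $T^{-1}[-]$. The composite $T'\circ T$
relates $a$ to $c$ when $a\rT b\mathrel{T'}c$ for some $b$.

\begin{definition}[\cite{ABC23,ABC24}]
A \emph{subordination} between boolean algebras is a relation $T\colon A\to B$
such that
\begin{enumerate}[label=(S\arabic*), ref=S\arabic*]
\item\label{S1} $0\rT 0$ and $1\rT 1$;
\item\label{S2} if $a\rT b$ and $a'\rT b$, then $(a\vee a')\rT b$;
\item\label{S3} if $a\rT b$ and $a\rT b'$, then $a\rT(b\wedge b')$;
\item\label{S4} if $a'\le a\rT b\le b'$, then $a'\rT b'$.
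\end{enumerate}
An \emph{$\mathsf{S5}$-subordination algebra} $\bB=(B,S)$ consists of a boolean
algebra $B$ and a subordination $S\colon B\to B$ such that
\begin{enumerate}[label=(S\arabic*), ref=S\arabic*, start=5]
\item\label{S5} if $a\rS b$, then $a\le b$;
\item\label{S6} if $a\rS b$, then $\neg b\rS\neg a$;
\item\label{S7} $S\subseteq S\circ S$.
\end{enumerate}
It is a \emph{de Vries algebra} if moreover $B$ is complete and
\begin{enumerate}[label=(S\arabic*), ref=S\arabic*, start=8]
\item\label{S8} for each $b\ne0$ there is $a\ne0$ with $a\rS b$.
\end{enumerate}
\end{definition}

Observe that \eqref{S4}, \eqref{S5}, and \eqref{S7} give $S\circ S=S$.

\begin{definition}[\cite{ABC23,ABC24}]
The objects of $\Sub$ are the $\mathsf{S5}$-subordination algebras. A morphism
$(B_1,S_1)\to(B_2,S_2)$ is a subordination $T\colon B_1\to B_2$ that is
\emph{compatible}, meaning that $T\circ S_1=T=S_2\circ T$. Morphisms compose as
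relations, and $S$ is the identity of $(B,S)$. The de Vries algebras span a full
subcategory $\devS$, with inclusion $\Delta\colon\devS\to\Sub$.
\end{definition}

\section{Subordinations and round ideals}\label{sec:round}

The whole argument is built on the following lemma
(cf.~\cite[Prop.~3.3]{Kaw20}).

\begin{lemma}\label{lem:key}
Let $A,B$ be boolean algebras. The formulas
\[
t(I)=T^{-1}[I]\qquad\text{and}\qquad a\rT b\iff a\in t(\dn b)
\]
define a bijection between subordinations $T\colon A\to B$ and preframe
homomorphisms $t\colon\I(B)\to\I(A)$. If $T'\colon B\to C$ corresponds to $t'$,
then $T'\circ T$ corresponds to $tt'$.
\end{lemma}

\begin{proof}
Axioms \eqref{S1}--\eqref{S4} say exactly that $b\mapsto T^{-1}[b]$ is a map
$B\to\I(A)$ preserving finite meets. If they hold, then
$t(I)=\bigcup_{b\in I}T^{-1}[b]$ is a directed union of ideals, hence an ideal,
and $t(\dn b)=T^{-1}[b]$. The map $t$ preserves the top and directed unions, and
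\[
t(I)\cap t(J)=\bigcup\{T^{-1}[b\wedge c]\mid b\in I,\ c\in J\}=t(I\cap J).
\]
Conversely, if $t$ is a preframe homomorphism, then $b\mapsto t(\dn b)$
preserves finite meets, so the second formula defines a subordination $T$. As
$I$ is the directed union of the $\dn b$ with $b\in I$, we get
$t(I)=T^{-1}[I]$. Finally,
$(T'\circ T)^{-1}[c]=T^{-1}[(T')^{-1}[c]]=tt'(\dn c)$.
\end{proof}

Let $\bB=(B,S)$ be an $\mathsf{S5}$-subordination algebra and let
$s\colon\I(B)\to\I(B)$ be the preframe homomorphism corresponding to $S$. Then
$ss=s$ because $S\circ S=S$, and $s(I)\subseteq I$ by \eqref{S5}.

\begin{definition}
An ideal $I$ of $B$ is \emph{round} if $s(I)=I$; equivalently, if for each
$a\in I$ there is $b\in I$ with $a\rS b$. We write $\RI(\bB)$ for the poset of
round ideals, and $\Dn b$ for the round ideal $s(\dn b)=S^{-1}[b]$.
\end{definition}

\begin{theorem}\label{thm:frame}
$\RI(\bB)$ is a subframe of $\I(B)$, and it is compact and regular.
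\end{theorem}

\begin{proof}
The fixpoints of $s$ are closed under finite meets because $s$ preserves them.
They are closed under all joins because $s$ is monotone and $s\le\id$. So they
form a subframe, which is compact by \eqref{F1}.

Let $I$ be round and $a\in I$. Take $b\in I$ with $a\rS b$. Then
$\neg b\in\Dn\neg a$ by \eqref{S6}, while $\Dn\neg a\cap\Dn a=\{0\}$ by
\eqref{S5}. Therefore,
\begin{equation}\label{eq:inside}
\Dn\neg a\vee I=B\quad\text{and}\quad\Dn a\prec I\qquad\text{for each }a\in I.
\end{equation}
Since $I=s(I)=\bigcup_{a\in I}\Dn a$, regularity follows.
\end{proof}

\begin{theorem}\label{thm:ff}
Setting $\RI(T)(I)=T^{-1}[I]$ yields a full and faithful contravariant functor
$\RI\colon\Sub\to\KRFrmP$. The morphism $T$ with $\RI(T)=\Box$ is given by
\begin{equation}\label{eq:recover}
a\rT b\iff a\in\Box(\Dn b).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, the morphisms $T\colon\bB_1\to\bB_2$ correspond to the
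preframe homomorphisms $t\colon\I(B_2)\to\I(B_1)$ with $s_1t=t=ts_2$. By the
first equation, such a $t$ restricts to a preframe homomorphism
$\Box\colon\RI(\bB_2)\to\RI(\bB_1)$, and by the second, $t=\Box s_2$.
Conversely, for any preframe homomorphism $\Box\colon\RI(\bB_2)\to\RI(\bB_1)$,
the preframe homomorphism $t=\Box s_2$ satisfies both equations and restricts to
$\Box$. Thus, $T\mapsto\Box$ is a bijection, and $t(\dn b)=\Box(\Dn b)$ gives
\eqref{eq:recover}. Composition is reversed by Lemma~\ref{lem:key}, and
identities are preserved since $s$ restricts to the identity.
\end{proof}

\section{Booleanizations and MacNeille completions}\label{sec:macneille}

We now read Lemma~\ref{lem:key} in the opposite direction, passing from a
retract to a subordination. For a compact regular frame $L$, define
\[
f_L(x)=\{a\in\bool L\mid a^*\vee x=1\}\qquad\text{and}\qquad
j_L(I)=\bigvee I,
\]
where $x\in L$, $I\in\I(\bool L)$, and the join is formed in $L$. The statement
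of the next theorem is due to Bezhanishvili \cite{Bez12}.

\begin{theorem}\label{thm:retract}
If $L$ is a compact regular frame, then $(\bool L,\prec)$ is a de Vries algebra
and $f_L\colon L\to\RI(\bool L,\prec)$ is an isomorphism.
\end{theorem}

\begin{proof}
We drop the subscripts. Since $0^*=1$ and $(a\sqcup b)^*=a^*\wedge b^*$,
distributivity shows that each $f(x)$ is an ideal of $\bool L$. Both maps
\[
L\xrightarrow{\ f\ }\I(\bool L)\xrightarrow{\ j\ }L
\]
are preframe homomorphisms. Indeed, $f$ preserves finite meets by
distributivity and directed joins by compactness. The map $j$ clearly preserves
the top and directed joins, and
$j(I)\wedge j(J)=\bigvee\{a\wedge b\mid a\in I,\ b\in J\}=j(I\cap J)$.
If $y\prec x$, then $y\le y^{**}\in f(x)$, so regularity gives $jf=\id$.

Consequently, $fj$ is an idempotent preframe homomorphism on $\I(\bool L)$, and
$f$ is an order-isomorphism from $L$ onto its fixpoints. As $fj(\dn b)=f(b)$,
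the subordination that Lemma~\ref{lem:key} assigns to $fj$ is $\prec$. Hence
$\prec$ satisfies \eqref{S1}--\eqref{S4}, and idempotence gives \eqref{S7}.
Axiom \eqref{S5} holds in every frame, \eqref{S6} holds because
$a^*\vee b=b^{**}\vee a^*$, and \eqref{S8} holds because $b=\bigvee f(b)$. By
\eqref{F2}, $(\bool L,\prec)$ is a de Vries algebra, and its round ideals are by
definition the fixpoints of $fj$.
\end{proof}

\begin{definition}[{\cite[Sec.~4]{ABC24}}]
\mbox{}
\begin{enumerate}
\item We regard $\bool L$ as the de Vries algebra $(\bool L,\prec)$. For
$\Box\colon L\to M$ in $\KRFrmP$, let $\bool(\Box)\colon\bool M\to\bool L$ relate
$b$ to $a$ iff $b\prec\Box a$.
\item The \emph{MacNeille completion} of an $\mathsf{S5}$-subordination algebra
$\bB$ is $\NI(\bB)$, where $\NI=\bool\circ\RI$. Let
$Q_\bB\colon\bB\to\NI(\bB)$ relate $a$ to $I$ iff $a\in I$.
\end{enumerate}
\end{definition}

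There is no need to verify that these relations are morphisms: both turn out to
be instances of \eqref{eq:recover}.

\begin{theorem}\label{thm:main}
$\bool\colon\KRFrmP\to\devS$ is a contravariant functor, and
\[
f\colon 1_{\KRFrmP}\to\RI\circ\Delta\circ\bool\qquad\text{and}\qquad
Q\colon 1_{\Sub}\to\Delta\circ\NI
\]
are natural isomorphisms. Consequently\textup{:}
\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item\label{main:1} $\Sub$ and $\KRFrmP$ are dually equivalent via $\RI$ and
$\Delta\circ\bool$.
\item\label{main:2} $\devS$ and $\KRFrmP$ are dually equivalent via
$\RI\circ\Delta$ and $\bool$.
\item\label{main:3} $\Sub$ and $\devS$ are equivalent via $\NI$ and $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $\Dn a=f_L(a)$ for $a\in\bool L$. Let $\Box\colon L\to M$ be in
$\KRFrmP$. By Theorems~\ref{thm:ff} and~\ref{thm:retract}, exactly one morphism
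$\bool M\to\bool L$ is sent by $\RI$ to $f_M\Box f_L^{-1}$. By
\eqref{eq:recover}, it relates $b$ to $a$ iff $b\in f_M(\Box a)$, so it is
$\bool(\Box)$. Thus,
\begin{equation}\label{eq:conj}
\RI(\bool(\Box))=f_M\Box f_L^{-1}.
\end{equation}
Since $\RI$ is faithful, \eqref{eq:conj} shows that $\bool$ is a contravariant
functor. It also says that $f$ is natural.

Likewise, exactly one morphism $\bB\to\NI(\bB)$ is sent by $\RI$ to
$f_{\RI(\bB)}^{-1}$. By \eqref{eq:recover}, it relates $a$ to $I$ iff
$a\in f_{\RI(\bB)}^{-1}(\Dn I)=I$, so it is $Q_\bB$. A full and faithful functor
reflects isomorphisms and commutative squares, and $f^{-1}$ is a natural
isomorphism. Hence so is $Q$.

This proves \eqref{main:1}. Since $\devS$ is full in $\Sub$, $Q$ restricts to a
natural isomorphism $1_{\devS}\to\NI\circ\Delta=\bool\circ\RI\circ\Delta$.
Together with $f$ this gives \eqref{main:2}, and together with $Q$ it gives
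\eqref{main:3}.
\end{proof}

\begin{remark}
The proof never required a description of the elements of $\NI(\bB)$, but the
one in \cite[Thm.~4.7]{ABC24} is easily recovered. For $X\subseteq B$, let $X^u$,
$X^\ell$, and $\neg X$ be the sets of its upper bounds, its lower bounds, and
the complements of its members. The pseudocomplement of $I$ in $\I(B)$ is
$\neg(I^u)$, and $s(J)$ is the largest round ideal inside an ideal $J$. So in
$\RI(\bB)$ we have $I^*=S^{-1}[\neg(I^u)]$, which equals $\neg S[I^u]$ by
\eqref{S6}. Therefore, a round ideal $I$ lies in $\NI(\bB)$ iff
$I=S^{-1}[(S[I^u])^\ell]$. When $S$ is $\le$, this is the classical condition
$I=I^{u\ell}$.
\end{remark}

\section{Continuous and functional subordinations}\label{sec:restrictions}

To restrict Theorem~\ref{thm:main} to a class of morphisms, it is enough to know
what $\RI$ does to that class. For a morphism $T\colon\bB_1\to\bB_2$ of $\Sub$,
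define $\widehat T\colon\bB_2\to\bB_1$ by $b\mathrel{\widehat T}a$ iff
$\neg a\rT\neg b$. This is again a morphism, since $T\mapsto\widehat T$ takes
subordinations to subordinations, reverses composition, and fixes $S_1$ and
$S_2$ by \eqref{S6}.

\begin{definition}
Let $T\colon\bB_1\to\bB_2$ be in $\Sub$ and $\Box\colon L\to M$ in $\KRFrmP$.
\begin{enumerate}
\item \cite{ABC24} $T$ is \emph{continuous} if, whenever $b\mathrel{S_2}b'$,
some $a\in\widehat T[b]$ satisfies $\widehat T[b']\subseteq S_1[a]$.
\item \cite{ABC23} $T$ is \emph{functional} if $\widehat T\circ T\subseteq S_1$
and $S_2\subseteq T\circ\widehat T$.
\item \cite{BGHJ19} $\Box$ is a \emph{$\mathsf c$-morphism} if some map
$\Diamond\colon L\to M$ preserving all joins satisfies
$\Box(x\vee y)\le\Box x\vee\Diamond y$ and
$\Box x\wedge\Diamond y\le\Diamond(x\wedge y)$ for all $x,y\in L$.
\end{enumerate}
Keeping only the continuous morphisms of $\Sub$ and $\devS$ gives $\SubCS$ and
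$\devCS$, and keeping only the functional ones gives $\SubF$ and $\devF$. From
$\KRFrmP$ we obtain $\KRFrmC$ by keeping the $\mathsf c$-morphisms, and $\KRFrm$
by keeping the \emph{frame homomorphisms}, the morphisms that preserve all
joins.
\end{definition}

We first eliminate $\Diamond$. The left-to-right implication below is from
\cite[Lem.~3.6]{BBH15}, and our formula for $\Diamond$ is a variant of the way
$\Diamond$ is recovered from $\Box$ in that paper. The converse is implicit in
the proof of \cite[Lem.~5.10]{ABC24}; we prove it without leaving the frames.

\begin{lemma}\label{lem:c}
A morphism $\Box\colon L\to M$ of $\KRFrmP$ is a $\mathsf c$-morphism iff it
preserves $\prec$.
\end{lemma}

\begin{proof}
Let $\Box$ be a $\mathsf c$-morphism and $x\prec y$. Then
$\Box x\wedge\Diamond(x^*)\le\Diamond0=0$ and
$1=\Box(y\vee x^*)\le\Box y\vee\Diamond(x^*)$, so $\Box x\prec\Box y$.

Now let $\Box$ preserve $\prec$. Recall that each $x\in L$ is the directed join
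of $f_L(x)$. Define a monotone map by
$\Diamond y=\bigvee\{(\Box z)^*\mid y\vee z=1\}$. If $y\vee z=1$, compactness
yields $c\prec z$ with $y\vee c=1$. Then $(\Box c)^*\le\Diamond y$ and
$\Box c\prec\Box z$. Therefore,
\begin{equation}\label{eq:cover}
y\vee z=1\ \Longrightarrow\ \Diamond y\vee\Box z=1.
\end{equation}

To see that $\Diamond$ preserves joins, let $Y\subseteq L$ and
$m=\bigvee\Diamond[Y]$, and suppose that $(\bigvee Y)\vee z=1$. By regularity
and compactness, $c_1\vee\dots\vee c_n\vee z=1$, where $n\ge0$ and each $c_k$ is
well inside a member of $Y$. Then $c_1^*\wedge\dots\wedge c_n^*\le z$, and
$m\vee\Box(c_k^*)=1$ for each $k$ by \eqref{eq:cover}. Hence $m\vee\Box z=1$,
and so $(\Box z)^*\le m$. Thus, $\Diamond\bigvee Y\le m$, and the reverse
inequality holds by monotonicity.

If $c\prec y$, then $\Diamond y\vee\Box(c^*)=1$ by \eqref{eq:cover}, and
$\Box(x\vee c)\wedge\Box(c^*)\le\Box x$. So
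$\Box(x\vee c)\le\Box x\vee\Diamond y$. The join over $c\in f_L(y)$ gives
$\Box(x\vee y)\le\Box x\vee\Diamond y$.

If $c\prec x$ and $y\vee z=1$, then $w=c^*\vee z$ satisfies $(x\wedge y)\vee w=1$
and $\Box c\wedge\Box w\le\Box z$. So
$\Box c\wedge(\Box z)^*\le(\Box w)^*\le\Diamond(x\wedge y)$. The join over
$c\in f_L(x)$ and all such $z$ gives
$\Box x\wedge\Diamond y\le\Diamond(x\wedge y)$.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $T\colon\bB_1\to\bB_2$ be a morphism of $\Sub$ and $\Box=\RI(T)$.
\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item\label{classes:1} $T$ is continuous iff $\Box$ preserves $\prec$.
\item\label{classes:2} $T$ is functional iff $\Box$ is a frame homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:recover}, $T^{-1}[b]=\Box(\Dn b)$ for each $b\in B_2$.

\eqref{classes:1}. For round ideals, $I\prec J$ iff $I\subseteq\Dn a$ for some
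$a\in J$. One direction follows from \eqref{eq:inside}, and the other from
compactness applied to the directed union $J=\bigcup_{a\in J}\Dn a$.
Taking complements in the definition and using \eqref{S6}, we see that $T$ is
continuous iff, whenever $b\mathrel{S_2}b'$, some $a\in T^{-1}[b']$ satisfies
$T^{-1}[b]\subseteq\Dn a$. In other words, $T$ is continuous iff
\[
b\mathrel{S_2}b'\ \Longrightarrow\ \Box(\Dn b)\prec\Box(\Dn b').
\]
If $\Box$ preserves $\prec$, this holds by \eqref{eq:inside}. Conversely, assume
it holds and let $I\prec J$. Take $b,b'\in J$ with $I\subseteq\Dn b$ and
$b\mathrel{S_2}b'$. Then
$\Box I\subseteq\Box(\Dn b)\prec\Box(\Dn b')\subseteq\Box J$.

\eqref{classes:2}. If $T$ is functional, then $\Box'=\RI(\widehat T)$ satisfies
$\Box\Box'\le\id$ and $\id\le\Box'\Box$. So $\Box$ is a left adjoint, and hence
preserves all joins.

Conversely, let $\Box$ be a frame homomorphism. Suppose that
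$a\rT b\mathrel{\widehat T}a'$, and take $c$ with $a\mathrel{S_1}c\rT b$. Since
$\neg a'\rT\neg b$, we have $c\wedge\neg a'\in T^{-1}[0]=\Box\{0\}=\{0\}$. So
$a\mathrel{S_1}c\le a'$, which proves $\widehat T\circ T\subseteq S_1$. Next
suppose that $b\mathrel{S_2}b'$. By \eqref{eq:inside},
$\Dn\neg b\vee\Dn b'=B_2$, and applying $\Box$ gives
$T^{-1}[\neg b]\vee T^{-1}[b']=B_1$. So there is $a$ with $\neg a\rT\neg b$ and
$a\rT b'$, which proves $S_2\subseteq T\circ\widehat T$.
\end{proof}

\begin{theorem}
The equivalence and the dual equivalences of Theorem~\ref{thm:main} restrict to
\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item the wide subcategories $\SubCS$, $\devCS$, and $\KRFrmC$\textup{;}
\item the wide subcategories $\SubF$, $\devF$, and $\KRFrm$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $\KRFrmP$, the morphisms preserving $\prec$ are closed under composition and
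include all isomorphisms. By Lemma~\ref{lem:c} they are the
$\mathsf c$-morphisms, and by Lemma~\ref{lem:classes} their preimages under
$\RI$ are exactly the continuous morphisms. So the latter are also closed under
composition and include all isomorphisms. Thus, $\RI$, $f$, and $Q$ restrict,
and $\bool$ restricts by \eqref{eq:conj}. The same argument applies to frame
homomorphisms and functional morphisms.
\end{proof}

\end{document}
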